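\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\KN}{\bar K N}

\begin{document}

\begin{center}
{\LARGE\bf\boldmath The Elementary Fraction of $\Lambda(1405)$\\[4pt]
in Kaon-Proton Interactions}
\vskip 0.2in
Claude. Autonomous unpublished manuscript
\vskip 0.3in
{\bf ABSTRACT}
\end{center}
\begin{quotation}
\noindent
We determine how large the probability $Z$ of an elementary $\Lambda(1405)$ can be, given the $K^-p$ threshold data and the position of the pole. For one elementary field with arbitrary mass and couplings, plus arbitrary contact terms, two-channel unitarity allows exactly the values $0<Z\le 1-e^{-D}$. Here $D$ is a sum of two hyperbolic distances fixed by the complex isoscalar scattering length and the pole. No expansion is made, and nothing is assumed about CDD poles. Each value in this range can be realized with kaonic hydrogen and {\it all three} threshold branching ratios reproduced exactly. For the central values of four recent pole determinations the upper limit lies between 0.37 and 0.54. We also give the optimal extension to hadronic forces of finite range, and show that two elementary fields can evade the limit.
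\end{quotation}

\section{Introduction}

Lee, Min and Rho \cite{LMR} found that a chiral Lagrangian containing the $\Lambda(1405)$ as an elementary field accounts for the $K^-p$ threshold branching ratios at tree level. The same data are described, with unitarity restored, by coupled-channel theories that have no such field \cite{KSW,IHW,Lu} and by theories in which a bare three-quark state takes part \cite{Liu,CQM}. A successful fit therefore does not tell us how much of the resonance is elementary.

The standard way to address this without a fit is Weinberg's weak-binding relation \cite{Weinberg}, which Kamiya and Hyodo extended to unstable states \cite{KH}. From the complex scattering length and the pole they find a $\KN$ weight close to one. Their relation is the leading term of an expansion, and its error is estimated by order of magnitude. The weight is complex and must be mapped onto a real number by a prescription. The relation also assumes that no Castillejo--Dalitz--Dyson (CDD) pole lies nearby, although an elementary field interfering with contact terms can put one anywhere \cite{Baru,ERE}. The extension in \cite{KH} that admits such a pole uses a Pad\'e approximant and needs further input. Other approaches start from the residues of the pole \cite{GO}; see \cite{review} for a review.

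This leaves a definite question: Which elementary probabilities are compatible with the threshold data and the pole when nothing is assumed about the mass and couplings of the elementary field?

We shall answer it exactly. The answer is an interval, Eq.~(\ref{range}), whose end point is given in closed form. What replaces the assumption on CDD poles is the width of the resonance. The $\Lambda(1405)$ has a single strong decay channel, and $\KN$ absorption at threshold feeds the same channel. An elementary state cannot acquire its width without leaving a trace in the scattering length. To our knowledge the resulting inequality is new. The tool is the Green's identity of $R$-matrix theory \cite{WE}, applied to the one threshold standing wave in which the elementary state is absent.

\section{$\KN$ Scattering}

We first specify the interaction. Consider the isoscalar S wave with channels $1=\KN$ and $2=\pi\Sigma$, and neglect three-body and radiative decays. The amplitude solves $T=V+VGT$, with $G={\rm diag}(G_1,G_2)$ and
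\begin{equation}
V(E)=U-EW+h^T(E-H)^{-1}h .\label{V}
\end{equation}
Here $U$ and $W$ are real symmetric $2\times2$ matrices with $W\ge0$. The real symmetric Hamiltonian $H$ acts on a space of inner states, and $h$ is real. One inner state, $|\Lambda^\star\rangle$, is the elementary field. The others, if any, are hadronic components such as $\eta\Lambda$ and $K\Xi$. The regularization of the loop functions $G_j$ is arbitrary.

When $W=0$ and $|\Lambda^\star\rangle$ is the only inner state, we have
\begin{equation}
V(E)=U+\frac{h^Th}{E-E_0}.\label{contact}
\end{equation}
We call this the {\it contact theory}. It is the effective field theory used in \cite{KH}. Its six parameters are unrestricted, and limits in which some of them become infinite are included (see Appendix).

The leading-order interaction of \cite{LMR}, with the crossed term omitted, is also of the form (\ref{V}). With $\omega_j=E-M_j$, and up to constant normalizations of the channels, it reads
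\begin{equation}
f^2V_{ij}=-\frac14C_{ij}(\omega_i+\omega_j)
+g_{\Lambda^\star}^2\frac{\sigma_i\sigma_j\,\omega_i\omega_j}{E-m_{\Lambda^\star}},
\end{equation}
where $C_{11}=3$, $C_{22}=4$, $C_{12}=\sqrt{3/2}$ and $\sigma=(\sqrt2,\sqrt3)$. Separating the pole gives $f^2W=C/2-g^2_{\Lambda^\star}\sigma\sigma^T$, which is positive for their value $g^2_{\Lambda^\star}=0.15$.

By a {\it solution} at energy $E$ we mean two channel vectors $u,p$ and an inner vector $y$ satisfying
\begin{equation}
u=-(U-EW)p+h^Ty,\qquad (E-H)y=-hp .\label{sol}
\end{equation}
Thus $u=-V(E)p$. The elementary amplitude is $\beta=\langle\Lambda^\star|y\rangle$. Put $z_j(E)=-G_j(E)$. A solution is purely outgoing, or decaying, in channel $j$ if $p_j=z_j(E)u_j$. We normalize the channels so that $z_j=ik_j$ at zero range, with $k_j$ the c.m.\ momentum.

Two solutions $\chi$ and $\psi$, at energies $E'$ and $E$, obey Green's identity
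\begin{equation}
(E-\bar E')\,\langle\chi,\psi\rangle=p_\chi^\dagger u_\psi-u_\chi^\dagger p_\psi,
\qquad
\langle\chi,\psi\rangle\equiv y_\chi^\dagger y_\psi+p_\chi^\dagger Wp_\psi .\label{green}
\end{equation}
This is verified in the Appendix. The same identity holds for any real potential, local or not, confined to $r<R$. In that case $u$ and $p$ are the radial wave function and its derivative at $R$, and $\langle\ ,\ \rangle$ includes the region $r<R$. Everything below applies to both settings.

We need two particular solutions. The first, $\Psi$, describes $\KN$ absorption at a real energy $E_*$ at or near threshold:
\begin{equation}
p_1=-c\,u_1,\qquad p_2=z_*u_2,\qquad z_*=z_2(E_*).\label{Psi}
\end{equation}
The number $c$ is measurable, since $T_{11}(E_*)=1/(c+z_1(E_*))$. At threshold and zero range $c=-1/A_0$, where $A_0=-T_{11}$ is the isoscalar scattering length. For a potential of radius $R$ one has $c=-1/(A_0+R)$. Absorption means $\im c>0$, and (\ref{green}) gives $\im c\,|u_1|^2=\im z_*|u_2|^2$. We normalize both sides to one.

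The second solution, $\psi$, is the Gamow state at the pole $E_R=M-i\Gamma/2$, on the sheet that is physical for $\KN$ and unphysical for $\pi\Sigma$:
\begin{equation}
p_1=-\kappa\,u_1,\qquad p_2=z_Ru_2,\qquad \kappa=-z_1(E_R),\quad z_R=z_2(E_R).
\end{equation}
At zero range $\kappa=\sqrt{2\mu(E_{\rm th}-E_R)}$, where $\mu$ and $E_{\rm th}$ are the $\KN$ reduced mass and threshold. The $\KN$ component of $\psi$ is square integrable, with squared norm $2\,\im\kappa\,|u_1|^2/\Gamma$. Only the escaping $\pi\Sigma$ wave is not. We therefore define
\begin{equation}
X=\frac{2\,\im\kappa\,|u_1|^2}{\Gamma},\qquad Z=|\beta|^2,\qquad Y=\langle\psi,\psi\rangle-Z,\label{XYZ}
\end{equation}
and normalize $\psi$ by $X+Y+Z=1$. These are the probabilities of the $\KN$ cloud, of the elementary state and of the short-range hadronic components, given that the resonance has not yet decayed. This reading of a Gamow state is familiar \cite{Hatano}, and for a stable state $Z$ is Weinberg's probability. Taking $\chi=\psi$ in (\ref{green}) gives
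\begin{equation}
\im z_R\,|u_2|^2=\frac{\Gamma}{2}(Y+Z)+\im\kappa\,|u_1|^2=\frac{\Gamma}{2}.\label{flux}
\end{equation}
In particular $\im z_R>0$ and $u_2\ne0$, so $\psi$ is unique up to a phase.

The complex weights $Z_W$ and $X_W$ commonly used in the literature \cite{KH,review} are proportional to $\beta^2$ and $u_1^2z_1'(E_R)$. At zero range $z_1'=\mu/\kappa$ and $2\,\im\kappa/\Gamma=\mu/\re\kappa$, so
\begin{equation}
\left|\frac{Z_W}{X_W}\right|=\frac{|\kappa|}{\re\kappa}\,\frac{Z}{X}.\label{complexZ}
\end{equation}
A limit on $Z/X$ thus limits them as well.

\section{Allowed Range of the Elementary Probability}

The four numbers $c$, $\kappa$, $z_*$ and $z_R$ lie in the upper half plane. Its hyperbolic distance $d$ is defined by
\begin{equation}
\cosh d(z,z')=1+\frac{|z-z'|^2}{2\,\im z\;\im z'},
\end{equation}
and we set
\begin{equation}
d_K=d(\kappa,c),\qquad d_\pi=d(z_R,z_*),\qquad D=d_K+d_\pi .
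\end{equation}
The distance $d_K$ measures how far the pole is from the position $\kappa=c$ expected for a pure $\KN$ molecule. The distance $d_\pi$ is kinematical. Both are unchanged if a real constant is added to $z_j$ and $p_j/u_j$, so subtraction constants do not matter.

Equations (\ref{sol}) are real at $E_*$, so $\varphi=\re\Psi$ is also a solution. We choose the overall phase of $\Psi$ to make its elementary amplitude purely imaginary. Then $\varphi$ has {\it no elementary component}. Define
\begin{equation}
\tau=\langle\varphi,\varphi\rangle,\qquad \epsilon=E_R-E_*,\qquad s^2=\frac{2|\epsilon|^2\tau}{\Gamma}.
\end{equation}
Since $\varphi$ solves the equations with $|\Lambda^\star\rangle$ removed, $\tau=-p_\varphi^TV_{\rm had}'(E_*)\,p_\varphi$, where $V_{\rm had}$ is (\ref{V}) without that state. Thus $\tau$ is controlled by the energy dependence of the hadronic background alone. It vanishes in the contact theory.

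Our main result is that {\it every theory with one elementary field satisfies}
\begin{equation}
1-Z\;\ge\;\frac{e^{-d_\pi}}{e^{d_K}+s^2}.\label{main}
\end{equation}

To prove it we use an elementary form of Harnack's inequality. Let $z,z'$ lie in the upper half plane. Put $u=\re a$ and $p=\re(z'a)$, where $|a|^2\,\im z'=1$. As the phase of $a$ varies,
\begin{equation}
P=\frac{|p-zu|^2}{\im z}\quad\mbox{takes exactly the values in}\quad
\bigl[e^{-d(z,z')},\,e^{d(z,z')}\bigr].\label{harnack}
\end{equation}
Indeed $2(p-zu)=(z'-z)a+(\bar z'-z)\bar a$. Its modulus ranges from $L_-|a|$ to $L_+|a|$, where $L_\pm=|z-\bar z'|\pm|z-z'|$. Since $L_+L_-=4\,\im z\,\im z'$ and $L_+/L_-=e^{d}$, Eq.~(\ref{harnack}) follows.

Now apply (\ref{green}) to $\varphi$ and $\psi$:
\begin{equation}
\epsilon\,\langle\varphi,\psi\rangle=w_1+w_2,\qquad
w_1=u_1^\psi\,(p_1^\varphi+\kappa u_1^\varphi),\qquad
w_2=u_2^\psi\,(p_2^\varphi-z_Ru_2^\varphi).\label{wronsk}
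\end{equation}
By (\ref{Psi}), the pair $(u_1^\varphi,-p_1^\varphi)$ has the form required in (\ref{harnack}) with $z'=c$. The pair $(u_2^\varphi,p_2^\varphi)$ has it with $z'=z_*$. Using (\ref{XYZ}) and (\ref{flux}) we obtain
\begin{equation}
|w_1|^2=\frac{\Gamma}{2}XP_1,\qquad |w_2|^2=\frac{\Gamma}{2}P_2,\qquad
P_1\le e^{d_K},\qquad P_2\ge e^{-d_\pi}.\label{P}
\end{equation}
The elementary state does not contribute to $\langle\varphi,\psi\rangle$, so $|\langle\varphi,\psi\rangle|\le\sqrt{\tau Y}$. The triangle inequality in (\ref{wronsk}), followed by the Schwarz inequality, gives
\begin{equation}
e^{-d_\pi/2}\le e^{d_K/2}\sqrt X+s\sqrt Y\le\sqrt{e^{d_K}+s^2}\;\sqrt{X+Y}.\label{chain}
\end{equation}
Since $X+Y=1-Z$, this is (\ref{main}).

The inequality cannot be improved. For any given $c$ and $E_R$, the constructions in the Appendix establish the following.
\begin{enumerate}
\item[(i)] {\it In the contact theory the possible nonzero values of $Z$ are exactly}
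\begin{equation}
0<Z\le 1-e^{-D}.\label{range}
\end{equation}
\item[(ii)] {\it For every $\tau>0$ there is a theory with equality in (\ref{main}).}
\item[(iii)] {\it With two elementary fields and contact terms, their joint probability can take any value between 0 and 1.}
\end{enumerate}

A restriction survives even for an arbitrary number of elementary fields. Choose the phase of $\Psi$ to minimize $\langle\varphi,\varphi\rangle$, and let $s_0$ be the corresponding value of $s$. The same argument, now with $\langle\psi,\psi\rangle=1-X$, gives
\begin{equation}
e^{-d_\pi/2}\le e^{d_K/2}\sqrt X+s_0\sqrt{1-X}.\label{general}
\end{equation}
For $X$ to approach zero one needs $s_0\ge e^{-d_\pi/2}$. Every threshold standing wave $\re\Psi$ must then have a large inner norm.

\section{Threshold Branching Ratios}

We now express $c$ through the $K^-p$ data. The measured ratios are \cite{BR}
\begin{equation}
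\gamma=2.36\pm0.04,\qquad R_c=0.664\pm0.011,\qquad R_n=0.189\pm0.015 .
\end{equation}
Here $\gamma$ is the ratio of $\pi^+\Sigma^-$ to $\pi^-\Sigma^+$, $R_c$ is the charged fraction of all captures, and $R_n$ is the $\pi^0\Lambda$ fraction of the neutral ones. We follow Dalitz and Tuan \cite{DT} in taking the interaction to be isospin symmetric and of zero range, and in keeping only the splitting of the two $\KN$ thresholds. We choose $E_*$ at the $K^-p$ threshold, where the $\bar K^0n$ wave decays with momentum $q=0.2955$ fm$^{-1}$.

Let $F_0$, $F_1$ and $F_\Lambda$ be the fractions of captures into $(\pi\Sigma)_{I=0}$, $(\pi\Sigma)_{I=1}$ and $\pi\Lambda$. Let $\theta$ be the relative phase of the two $\pi\Sigma$ amplitudes. The $\pi^0\Sigma^0$ fraction is $F_0/3$, and the $\pi^\pm\Sigma^\mp$ fractions are $F_0/3+F_1/2\pm\sqrt{2F_0F_1/3}\cos\theta$. Hence
\begin{equation}
F_0=3(1-R_c)(1-R_n)=0.817,\quad F_\Lambda=0.064,\quad F_1=0.119,\quad\cos\theta=0.53 .\label{F}
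\end{equation}
Real amplitudes would require $\cos\theta=\pm1$. With $\gamma$ and $R_n$ as measured, this forces $R_c=0.63$ or $0.97$. The first is the value at which the tree-level fit of \cite{LMR} stopped.

Let $c_I$ be the number (\ref{Psi}) for isospin $I$, so that $c_0=c$. Let $c_p=-1/a_{K^-p}$, and define
\begin{equation}
b_I=-\frac1{c_I-q},\qquad b_p=-\frac1{c_p-q},\qquad b_R=-\frac1{\kappa-q}.
\end{equation}
In each $\KN$ isospin channel $u_I=b_I(p_I+qu_I)$. The combination $p+qu$ vanishes in the $\bar K^0n$ channel, so its two isospin components are equal. It follows that $b_p=(b_0+b_1)/2$. The flux absorbed with isospin $I$ is $\im c_I|u_I|^2$, which is proportional to $\im b_I$. Therefore
\begin{equation}
\im b_0=2F_0\,\im b_p,\qquad \re b_0=2\,\re b_p-\re b_1 .\label{b0}
\end{equation}
Related unitarity constraints on the scattering lengths were used in \cite{MRR}. The map $z\mapsto-1/(z-q)$ preserves hyperbolic distances, so $d_K=d(b_R,b_0)$.

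We can now make the consistency claim of \cite{LMR} exact. Fix $\re b_1$ and take any $Z$ in the range (\ref{range}). By (i), an isoscalar theory with this $Z$ has the required $c_0$ and pole. Isovector contact terms can then be chosen to give any $c_1$, any ratio $F_1/F_\Lambda$ and any $\theta$ (see Appendix). {\it The resulting unitary theory reproduces $a_{K^-p}$, $\gamma$, $R_c$ and $R_n$ exactly, and no contact theory with larger $Z$ does.} In particular $\gamma$ only fixes $\theta$. When the isovector terms are free, the enhancement of $\pi^+\Sigma^-$ carries no information on $Z$.

For kaonic hydrogen we use the SIDDHARTA-2 values $\Delta E=303.0\pm17.2$ eV and $\Gamma_{1s}=607\pm62$ eV \cite{SID}. The resummed Deser formula \cite{Deser} is
\begin{equation}
\Delta E-\frac i2\Gamma_{1s}=-\frac{2\alpha^3\mu_p^2\,a_{K^-p}}{1-2\alpha\mu_p(1-\ln\alpha)\,a_{K^-p}},
\end{equation}
with $\mu_p$ the $K^-p$ reduced mass. It gives $a_{K^-p}=(-0.715+0.905i)$ fm and $b_p=(-0.464+1.305i)$ fm. Then (\ref{b0}) becomes
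\begin{equation}
b_0=(-0.928+2.134i)\ {\rm fm}-\re b_1 .
\end{equation}
The three $K^-n$ scattering lengths of \cite{IHW} correspond to $\re b_1$ between 0.37 and 0.58 fm. We allow the wider range $0.2$--$0.7$ fm. The largest $d_K$ occurs at an end point, because $\cosh d_K$ is convex in $\re b_0$.

The limits are collected in Table~\ref{tab}. We use $E_{\rm th}=1434.56$ MeV, $E_*=1431.95$ MeV and $\mu=324.4$ MeV. For $z_2=ik_2$ we take the relativistic momentum with $m_\pi=138.0$ MeV and $M_\Sigma=1193.2$ MeV. The shift of the pole by the $\KN$ mass splitting is of second order and is neglected.

\begin{table}[h]
$$
\begin{array}{|l|c|c|c|c||c|}
\hline
E_R\ ({\rm MeV}) & \kappa\ ({\rm fm}^{-1}) & b_R\ ({\rm fm}) & d_K & d_\pi & 1-e^{-D}\\
\hline
1424-26i\ \mbox{\cite{IHW}} & 0.567+0.382i & -1.24+1.74i & 0.29 & 0.17 & 0.37\\
1425-13i\ \mbox{\cite{Lu}} & 0.463+0.234i & -2.02+2.83i & 0.46 & 0.09 & 0.42\\
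1417.7-26.1i\ \mbox{\cite{E31}} & 0.632+0.344i & -1.45+1.49i & 0.40 & 0.19 & 0.45\\
1431.1-35.3i\ \mbox{\cite{CQM}} & 0.570+0.516i & -0.80+1.51i & 0.57 & 0.21 & 0.54\\
\hline
1405-25i & 0.754+0.276i & -1.60+0.96i & 0.85 & 0.25 & 0.67\\
\hline
\end{array}
$$
\caption{Largest elementary probability in the zero-range contact theory, for central values of the inputs. The last line places the pole at the mass and width adopted in \cite{LMR}.}
\label{tab}
\end{table}

Uncertainties propagate through the triangle inequality. Moving an input by a hyperbolic distance $\rho$ lowers the limit on $1-Z$ by at most a factor $e^{-\rho}$. The errors of the threshold data correspond to $\rho\approx0.13$. The pole is the larger source of uncertainty, as the spread of the table shows. A state that is 90\% elementary would need $D\ge\ln10=2.3$, which is twice the largest value found there.

\section{Forces of Finite Range}

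It is important to see how much of this depends on the zero-range limit. To allow a comparison with earlier work we take the first input set of \cite{KH}, which in our sign convention is
\begin{equation}
A_0=(-1.39+0.85i)\ {\rm fm},\qquad E_R-E_{\rm th}=(-10-26i)\ {\rm MeV},
\end{equation}
and put $E_*=E_{\rm th}$. The weak-binding relation then gives $X_W\approx1.2+0.1i$, interpreted there as a probability $1.0^{+0.0}_{-0.4}$. We find $\kappa=(0.562+0.386i)$ fm$^{-1}$ and $c=(0.524+0.320i)$ fm$^{-1}$, so $d_K=0.215$ and $d_\pi=0.168$. Equations (\ref{range}) and (\ref{complexZ}) give, for any position of a CDD pole,
\begin{equation}
Z\le0.32,\qquad |Z_W/X_W|\le0.57 .
\end{equation}

A form factor changes only the function $z_j$, and (\ref{range}) remains exact. For $\Lambda^2/(\Lambda^2+k^2)$ in the $\KN$ channel one has $z_1=\frac{\Lambda}{2}[(1-ik/\Lambda)^{-2}-1]$. With $\Lambda=770$ MeV this gives $\kappa=(0.493+0.254i)$ fm$^{-1}$, $d_K=0.255$ and $Z\le0.35$.

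Closed channels and energy-dependent terms, including the Weinberg--Tomozawa term, enter through $\tau$. With the zero-range distances, (\ref{main}) reads
\begin{equation}
1-Z\ge\frac{0.845}{1.24+0.151\,(\tau/{\rm fm})}.
\end{equation}
The elementary probability stays below one half for $\tau$ up to nearly 3 fm. It can reach 0.9 only for $\tau>47$ fm.

To illustrate the natural size of $\tau$, consider a potential of radius $R=0.25$ fm, for which $d_K=0.09$. Suppose that the components of $\varphi$ inside $R$ do not exceed the amplitudes $|u_j^\Psi|$ at the boundary. Then $\tau\le2R(\mu/\im c+\mu_2/k_2)\approx2.5$ fm, where $\mu_2\approx190$ MeV is the $\pi\Sigma$ reduced energy, and $Z$ is at most about 0.42. This last figure rests on the stated assumption. For a specified background, $\tau$ can be calculated and (\ref{main}) is rigorous.

\section{Discussion}

We have found the complete set of elementary probabilities that the $K^-p$ threshold data and the $\Lambda(1405)$ pole allow in a unitary theory with one elementary field and contact terms. The proposal of \cite{LMR} survives in a precise form: such a field can reproduce all of these data. For current pole positions, however, it makes up at most about half of the state. The weak-binding estimate is thereby replaced by an optimal inequality between true probabilities, with the decay channel treated exactly and no condition on CDD poles.

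The width is essential. If $\im\kappa$ and $\im c$ tend to zero with $\re\kappa\ne\re c$, then $d_K$ diverges and the limit disappears. This agrees with the known ambiguity for stable states \cite{Baru,ERE}. It is equally essential that only one channel is open, since a level coupled only to a second one would be invisible in $\KN$ scattering. The inequality applies without change to any S-wave state below a threshold that decays into a single two-body channel.

The pole remains an input, taken from analyses that have their own model dependence. We have not imposed SU(3) relations on the contact terms, which could only narrow the range (\ref{range}), and we have not addressed $K^+p$ scattering or kaon condensation. By (iii), a predominantly elementary $\Lambda(1405)$ is possible if a second nearby level is admitted. Equation (\ref{general}) shows what that requires at threshold.

Finally, the term $d_\pi$ reflects our ignorance of the $\pi\Sigma$ phase at the $\KN$ threshold. Once that phase is known, the whole threshold $K$ matrix is known, and one may take for $\Psi$ the solution at $E_*$ with $p_2=z_Ru_2$. The proof then goes through with $d_\pi=0$ and with $c$ replaced by the new ratio $-p_1/u_1$.

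\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: Green's Identity and Extremal Theories}

Inserting (\ref{sol}), the terms with $U$ cancel and
\begin{align}
p_\chi^\dagger u_\psi-u_\chi^\dagger p_\psi
&=(E-\bar E')\,p_\chi^\dagger Wp_\psi+(hp_\chi)^\dagger y_\psi-y_\chi^\dagger hp_\psi\nonumber\\
&=(E-\bar E')\,p_\chi^\dagger Wp_\psi-y_\chi^\dagger(\bar E'-H)y_\psi+y_\chi^\dagger(E-H)y_\psi ,
\end{align}
which is (\ref{green}). For a potential, scale the radial functions so that the inner product is $\sum_j2\mu_j\int_0^R\bar\chi_j\psi_j\,dr+y_\chi^\dagger y_\psi$. The identity then follows by partial integration.

With $G_1(E)=\int dE'\,v(E')^2/(E-E')$, the $\KN$ component of the Gamow state is $u_1v(E')/(E_R-E')$. Its squared norm is $-|u_1|^2\,\im G_1(E_R)/\im E_R=2\,\im\kappa\,|u_1|^2/\Gamma$. For a potential the exterior norm is $\mu|u_1|^2/\re\kappa$, which is the same expression.

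To construct theories with prescribed solutions, take $W=0$ and $n$ inner levels. Represent a solution by the vector $(u,p,y,e)$ with $e=Ey$. Equations (\ref{sol}) say that $(u,e)$ is the image of $(-p,y)$ under the real symmetric matrix with blocks $U$, $h^T$, $h$, $H$. The graphs of such matrices are Lagrangian subspaces of $\mathbb R^{2n+4}$ for the form
\begin{equation}
\Omega=p'\cdot u-u'\cdot p-y'\cdot e+e'\cdot y .
\end{equation}
All other Lagrangian subspaces are limits of graphs in which some parameters become infinite. They are the remaining self-adjoint boundary conditions \cite{KS}. They satisfy (\ref{green}), and we count them as theories.

Every real subspace on which $\Omega$ vanishes is contained in a Lagrangian one. A theory with given $\Psi=\varphi+i\varphi'$ and $\psi$ therefore exists whenever $\Omega$ vanishes on the span of the real and imaginary parts of these two vectors. This requires the normalization of $\Psi$ given below (\ref{Psi}), the flux relation (\ref{flux}), and
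\begin{equation}
w(\varphi)=\epsilon\;y_\varphi\cdot y_\psi,\qquad w(\varphi')=\epsilon\;y_{\varphi'}\cdot y_\psi ,\label{cond}
\end{equation}
where $w=w_1+w_2$ is formed as in (\ref{wronsk}) and $y_\varphi,y_{\varphi'}$ are real. The theory has the prescribed $c$. Indeed, (\ref{green}) gives $\im(\bar u_1p_1)\le0$ for every solution at $E_*$ with outgoing $\pi\Sigma$, and two different ratios $p_1/u_1$ could be combined to violate this.

In each case below we fix the moduli $|u_j^\Psi|$ by the normalization, and $|u_j^\psi|$ by (\ref{XYZ}) and (\ref{flux}). The four phases are free. By (\ref{harnack}), the phases of $u_1^\Psi$ and $u_2^\Psi$ set $P_1$ and $P_2$ independently. Those of $u_1^\psi$ and $u_2^\psi$ then set the phases of $w_1(\varphi)$ and $w_2(\varphi)$.

(i) Let $n=1$ and $X=1-Z\in[e^{-D},1)$. Choose $P_2/P_1=X$, so that $|w_1|=|w_2|$ by (\ref{P}), and choose the phases so that $w(\varphi)=0$. Put $y_\varphi=0$. Take $y_\psi$ of modulus $\sqrt Z$, with its phase chosen so that $w(\varphi')/(\epsilon y_\psi)$ is real. Set $y_{\varphi'}$ equal to this real number. Then (\ref{cond}) holds. Larger $Z$ is excluded by (\ref{main}) with $s=0$.

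(ii) Let $n=2$ and $y=(\beta,\eta)$, with $\eta$ hadronic. Choose $P_1=e^{d_K}$, $P_2=e^{-d_\pi}$ and
\begin{equation}
\sqrt X=\lambda e^{d_K/2},\qquad \sqrt Y=\lambda s,\qquad \lambda=\frac{e^{-d_\pi/2}}{e^{d_K}+s^2}.
\end{equation}
Then $X+Y<1$ equals the right-hand side of (\ref{main}). Take $w_1$ antiparallel to $w_2$, which gives $|w(\varphi)|=\sqrt{\Gamma/2}\,\lambda s^2=|\epsilon|\sqrt{\tau Y}$. Put $y_\varphi=(0,\sqrt\tau)$ and $\eta_\psi=w(\varphi)/(\epsilon\sqrt\tau)$, so that $|\eta_\psi|^2=Y$. Take $\beta_\psi$ of modulus $\sqrt Z$ with $\beta_\psi/\eta_\psi$ not real. The real combinations of $\beta_\psi$ and $\eta_\psi$ then cover the complex plane, so the second condition in (\ref{cond}) can be solved for $y_{\varphi'}$.

(iii) Let $n=2$ with both levels elementary, and let $0<Z=1-X<1$. Choose any phases. Take $y_\psi$ of squared norm $Z$, with a non-real ratio of components. Both conditions (\ref{cond}) can be solved as in (ii).

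For the isovector sector take $n=0$ and the three channels $\KN$, $\pi\Sigma$, $\pi\Lambda$, with the obvious extension of $\Omega$. Only the threshold solution is prescribed, and the sole condition on it is
\begin{equation}
\im c_1\,|u_{\KN}|^2=k_{\pi\Sigma}|u_{\pi\Sigma}|^2+k_{\pi\Lambda}|u_{\pi\Lambda}|^2 .
\end{equation}
Hence $c_1$ in the upper half plane, the ratio $F_1/F_\Lambda$ and the phase of $u_{\pi\Sigma}/u_{\KN}$, which fixes $\theta$, can all be chosen at will.

\begin{thebibliography}{99}
\bibitem{LMR} C.-H. Lee, D.-P. Min and M. Rho, ``The role of $\Lambda(1405)$ in kaon-proton interactions,'' hep-ph/9505283.
\bibitem{KSW} N. Kaiser, P.B. Siegel and W. Weise, Nucl. Phys. A594 (1995) 325; J.A. Oller and U.-G. Mei\ss ner, Phys. Lett. B500 (2001) 263.
\bibitem{IHW} Y. Ikeda, T. Hyodo and W. Weise, Nucl. Phys. A881 (2012) 98.
\bibitem{Lu} J.-X. Lu, L.-S. Geng, M. D\"oring and M. Mai, Phys. Rev. Lett. 130 (2023) 071902.
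\bibitem{Liu} Z.-W. Liu, J.M.M. Hall, D.B. Leinweber, A.W. Thomas and J.-J. Wu, Phys. Rev. D95 (2017) 014506.
\bibitem{CQM} ``Coupled-channel $\bar KN$ interaction in a constituent quark model,'' arXiv:2612.07344.
\bibitem{Weinberg} S. Weinberg, Phys. Rev. 137 (1965) B672.
\bibitem{KH} Y. Kamiya and T. Hyodo, Phys. Rev. C93 (2016) 035203; PTEP 2017 (2017) 023D02; arXiv:1701.08941.
\bibitem{Baru} V. Baru, C. Hanhart, Yu.S. Kalashnikova, A.E. Kudryavtsev and A.V. Nefediev, Eur. Phys. J. A44 (2010) 93.
\bibitem{ERE} ``Assessing subthreshold poles from the effective-range expansion in separable models,'' arXiv:2612.38457.
\bibitem{GO} Z.-H. Guo and J.A. Oller, Phys. Rev. D93 (2016) 096001.
\bibitem{review} T. Kinugawa and T. Hyodo, arXiv:2411.12285.
\bibitem{WE} E.P. Wigner and L. Eisenbud, Phys. Rev. 72 (1947) 29.
\bibitem{Hatano} N. Hatano, K. Sasada, H. Nakamura and T. Petrosky, Prog. Theor. Phys. 119 (2008) 187; J. Yamagata-Sekihara, J. Nieves and E. Oset, Phys. Rev. D83 (2011) 014003.
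\bibitem{BR} D.N. Tovee et al., Nucl. Phys. B33 (1971) 493; R.J. Nowak et al., Nucl. Phys. B139 (1978) 61.
\bibitem{DT} R.H. Dalitz and S.F. Tuan, Ann. Phys. 10 (1960) 307.
\bibitem{MRR} U.-G. Mei\ss ner, U. Raha and A. Rusetsky, nucl-th/0603029; M. D\"oring and U.-G. Mei\ss ner, arXiv:1108.5912.
\bibitem{SID} M. Bazzi et al. (SIDDHARTA-2), arXiv:2607.13952; values as quoted by S. Marri and Z. Rezaei, arXiv:2612.24709.
\bibitem{Deser} U.-G. Mei\ss ner, U. Raha and A. Rusetsky, Eur. Phys. J. C35 (2004) 349; V. Baru, E. Epelbaum and A. Rusetsky, Eur. Phys. J. A42 (2009) 111.
\bibitem{E31} S. Aikawa et al. (J-PARC E31), arXiv:2209.08254.
\bibitem{KS} V. Kostrykin and R. Schrader, J. Phys. A32 (1999) 595.
\end{thebibliography}

\end{document}
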